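\documentclass[11pt,a4paper]{article}
\usepackage{geometry}
\usepackage[utf8]{inputenc}
\usepackage[compress]{cite}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\tn}[1]{|\!|\!|#1|\!|\!|}
\newcommand{\cH}{\mathcal H}
\newcommand{\cN}{\mathcal N}
\newcommand{\cT}{\mathcal T}
\newcommand{\cE}{\mathcal E}
\newcommand{\cU}{\mathcal U}
\newcommand{\eps}{\varepsilon}
\newcommand{\rms}{\mathrm{rms}}

\title{All-time convergence of the Carleman--Lattice Boltzmann method for two-dimensional decaying vortices at arbitrary Reynolds number}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study analytically the Carleman--Lattice Boltzmann (CLB) approximation of freely decaying two-dimensional vortices. Recent simulations found the second-order truncation accurate to about $10\%$ at Reynolds number $Re\approx15$, and only qualitatively correct at $Re\approx46$. We prove that a linear CLB scheme can reach any accuracy, at any $Re$ and for all times. The required order is the same on all sufficiently fine grids.

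We give two constructions. The first uses the ordinary Carleman matrices and discards the upper levels at prescribed times. It converges geometrically, and its error bound decays exponentially in time. The second uses an explicit linear closure. It reaches accuracy $\delta$, relative to the initial velocity scale, with order at most $\delta^{-9}\exp(C\,Re\sqrt{\log Re})$.

Conversely, every linear closure needs order at least $\exp(c\,Re)$ to meet a fixed small tolerance on the same class of flows, even over a single viscous time. The logarithm of the minimal Carleman order is therefore $Re^{1+o(1)}$.
\end{abstract}

\section{Introduction}

Quantum computers act linearly, so a quantum algorithm for fluids needs a linear representation of a nonlinear evolution. Carleman linearization provides one by evolving the tensor powers of the state up to some order $K$~\cite{Carleman,Liu}. The Lattice Boltzmann method (LBM) is a convenient setting for it, because its nonlinearity is local~\cite{Itani,Sanavio}.

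The difficulty is convergence. Cappelli, Bernaschi and Succi~\cite{CBS} simulated decaying vortices on a $128\times128$ grid with the second-order truncation (CLB2), over six viscous times. The errors stayed mostly below $10\%$ at $Re\approx15$. At $Re\approx46$ they were considerably larger, and CLB2 retained too much energy. The authors regard all-time convergence at high Reynolds number as possibly very hard to obtain, and they suggest closures and regularization as ways to improve the accuracy. Simply raising $K$ does not appear to suffice: Jennings et al.~\cite{JenningsLB} found numerically a threshold Reynolds number above which the error grows with $K$.

The available all-time error bounds for fixed-order truncation require the nonlinearity to be small compared with a linear damping rate or spectral gap~\cite{Liu,JenningsGen,WuLi}. The convergence theory for parabolic equations also assumes a small nonlinearity~\cite{HP}. Das et al.~\cite{Das} enlarge the certified region. They also explain why it is limited: the truncation is a Taylor polynomial in the initial amplitude, so it fails beyond the nearest complex singularity. Conformal maps remove the divergence in reaction--diffusion examples~\cite{Zhu}. Shifted or precomputed reference states reduce the amplitude that has to be lifted~\cite{Pivot,Karlin}.

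Two results are closest to ours. Br\"ustle and Wiebe~\cite{BW} treat strong nonlinearity by letting the order shrink as time advances, a device which also underlies Henrici's algorithm for analytic continuation~\cite{Henrici}. Their theorem concerns norm-preserving quadratic systems, and its cost is exponential in the simulated time. Here the dynamics is dissipative, one viscous time on an $N\times N$ grid takes of order $N^2$ steps, and the horizon is infinite. In the opposite direction, Ameri et al.~\cite{Ameri} use a shear instability to prove a quantum lower bound for the inviscid Euler equations; see also~\cite{Lewis}.

We determine how the required order depends on the Reynolds number for the free decay considered in~\cite{CBS}. We first show that a decreasing order gives geometric convergence for all times, with a schedule of orders that does not grow with the grid (Theorems~\ref{th:grid} and~\ref{th:Re}). We then construct a closure of much lower order (Theorem~\ref{th:closure}), and prove that its exponent is optimal up to a factor $\sqrt{\log Re}$ (Theorem~\ref{th:lower}). To our knowledge, these are the first CLB error bounds that are uniform in time and grid size at arbitrary Reynolds number. All results are analytical.

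The paper is arranged as follows. Sec.~\ref{sec:CLB} defines the model and its Carleman lift. Subsec.~\ref{sub:basic} gives estimates that are uniform in the grid size, and Subsec.~\ref{sub:init} describes the initial conditions and their hydrodynamic limit. The four theorems are proved in Subsec.~\ref{sub:conv}.

\section{Carleman Lattice Boltzmann}\label{sec:CLB}

Consider the unforced D2Q9 model on a periodic $N\times N$ grid, $N\ge3$. The velocities are $c_i\in\{-1,0,1\}^2$, and the weights $w_i$ are products of the one-dimensional weights $(1/6,2/3,1/6)$. We fix the relaxation frequency $\omega\in(0,2)$, so that the viscosity is
\begin{equation}
\nu=\frac13\Big(\frac1\omega-\frac12\Big)=\frac{2-\omega}{6\omega}.
\end{equation}
As in~\cite{JenningsLB}, we lift the deviations $h_i=f_i-w_i$ of the populations from rest. The density and momentum are $\rho=1+\sum_ih_i$ and $J=\sum_ic_ih_i$. At each site we use the norm $|h|^2=\sum_i|h_i|^2/w_i$. In this norm
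\[
(Ph)_i=w_i(\rho-1+3c_i\cdot J)
\]
is an orthogonal projection, with $|Ph|^2=|\rho-1|^2+3|J|^2$. Write $P^\perp=I-P$, and let $(Sh)_i(x)=h_i(x-c_i)$ denote streaming. One time step is
\begin{equation}\label{eq:LB}
h(t+1)=\Phi(h(t)),\qquad \Phi(h)=S\,[Ah+\omega\,\cN(h)],\qquad A=P+(1-\omega)P^\perp,
\end{equation}
where
\begin{equation}
\cN(h)=\chi(\rho)\,q(J),\qquad q_i(J)=w_i\Big(\tfrac92(c_i\cdot J)^2-\tfrac32J\cdot J\Big),\qquad P\cN=0 .
\end{equation}
The standard model has $\chi=1/\rho$. Its cubic approximation has $\chi=2-\rho$, and the incompressible model has $\chi=1$. Everything below holds for each of the three.

Expand $\Phi(z)^{\otimes k}=\sum_{l\ge k}C_{kl}z^{\otimes l}$ around $z=0$. The Carleman system of order $K$ is
\begin{equation}\label{eq:carl}
y_k(t+1)=\sum_{l=k}^{K}C_{kl}\,y_l(t),\qquad y_k(0)=h(0)^{\otimes k},\qquad 1\le k\le K,
\end{equation}
and $y_1(t)$ approximates $h(t)$. We also set $y_0=1$.

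A polynomial $p(z)=\sum_{k\le K}p_kz^{\otimes k}$ acts on the symmetric tensors $y_k$ by $\langle p,y\rangle=\sum_kp_ky_k$. Let $\cT_K$ denote Taylor truncation at the origin to degree $K$. Then $n$ steps of~\eqref{eq:carl} give
\begin{equation}\label{eq:dual}
\langle p,y(t+n)\rangle=\langle\cT_K(p\circ\Phi^n),y(t)\rangle .
\end{equation}
For $n=1$ this is the definition of $C_{kl}$. It iterates because $\Phi(0)=0$ implies $\cT_K((\cT_KF)\circ\Phi)=\cT_K(F\circ\Phi)$.

By a \emph{linear scheme of order $K$} we mean any linear evolution of $(y_0,\dots,y_K)$, started as in~\eqref{eq:carl}, whose coefficients do not depend on the individual initial condition. They may depend on time and on the parameters of the problem. The output of such a scheme is a polynomial of degree at most $K$ in $h(0)$. The CLB2 scheme of~\cite{CBS} is an example with $K=2$, since $f$ and $f\otimes f$ are linear in $(1,h,h\otimes h)$.

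\section{Analytical Results}

Unless stated otherwise, $C$ and $c$ are positive constants that depend only on $\omega$ and on the spectral parameter $n_0$ of Subsec.~\ref{sub:init}.

\subsection{Basic estimates}\label{sub:basic}

We allow complex states. For $h(x)=\sum_k\hat h(k)e^{ik\cdot x}$ and a time interval $I$, put
\[
\|h\|=\sum_k|\hat h(k)|,\qquad \tn{h}_I=\sum_k\max_{t\in I}|\hat h(k,t)| .
\]
The norm $\|h\|$ bounds $\max_x|h(x)|$, and hence the root mean square $|h|_\rms$ over the grid. Both norms are submultiplicative on scalar fields.

The functions $c_x^2-\frac13$, $c_y^2-\frac13$ and $c_xc_y$ are orthogonal for the weights $w_i$, with squared norms $\frac29,\frac29,\frac19$. It follows that the symmetric bilinear form of $q$ satisfies $|q(J,J')|\le\frac{3}{\sqrt2}|J||J'|\le\frac1{\sqrt2}|h||h'|$. The power series of $\cN$ is thus majorized by $r^2/(\sqrt2(1-r))$. For $\|h\|,\|h'\|\le r\le1/4$ this gives
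\begin{equation}\label{eq:nl}
\|\cN(h)\|\le r^2,\qquad \|\cN(h)-\cN(h')\|\le3r\|h-h'\| .
\end{equation}
The same bounds hold for $\tn{\cdot}_I$.

The nonlinearity acts only on the relaxing moments. For this reason its effect over $n$ steps grows like $\sqrt n$ rather than $n$, which is what makes our bounds independent of the grid.

\begin{lemma}\label{lem:energy}
If $g(t+1)=S[Ag(t)+\omega F(t)]+F'(t)$ and $PF=0$, then
\[
\tn{g}_{[0,n]}\le\|g(0)\|+\sqrt{\frac n{6\nu}}\;\tn{F}_{[0,n-1]}+n\,\tn{F'}_{[0,n-1]} .
\]
\end{lemma}

\begin{proof}
On each Fourier mode $S$ is unitary and $A$ is a contraction. This accounts for the term $F'$, so by linearity we may assume $F'=0$. Since $(1-\omega)^2+\omega(2-\omega)=1$, the Cauchy--Schwarz inequality gives
\[
|(1-\omega)P^\perp\hat g+\omega\hat F|^2\le|P^\perp\hat g|^2+\frac{\omega}{2-\omega}|\hat F|^2 .
\]
Hence $|\hat g(t+1)|^2\le|\hat g(t)|^2+|\hat F(t)|^2/(6\nu)$. Iterate, take square roots and sum over $k$.
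\end{proof}

Mass and momentum are conserved. For even $N$, the staggered momenta $\sum(-1)^xJ_x$ and $\sum(-1)^yJ_y$ change sign at every step~\cite{Zanetti}. Let $\cH$ be the space of deviations $h$ for which all these quantities vanish. It is invariant under $SA$ and $\Phi$.

\begin{lemma}\label{lem:gap}
There is an integer $m_0=m_0(\omega)\ge1/\nu$ such that, with $T_0=m_0N^2$, we have $\|(SA)^{T_0}g\|\le\|g\|/4$ for all $g\in\cH$.
\end{lemma}

\begin{proof}
Fix a mode $k$ of $g(t)=(SA)^tg$, normalized by $|\hat g(0)|=1$. Write $(P\hat g(t))_i=w_i(a_t+b_t\cdot c_i)$ and $\beta_t=|P^\perp\hat g(t)|$. Since $|\hat g(t+1)|^2=|\hat g(t)|^2-\omega(2-\omega)\beta_t^2$, the norm is nonincreasing and $\sum_t\beta_t^2\le C$. For each of the nine velocities,
\begin{equation}\label{eq:aff}
a_{t+1}+b_{t+1}\cdot c=e^{-ik\cdot c}(a_t+b_t\cdot c)+O(\beta_t+\beta_{t+1}).
\end{equation}
Let $\simeq$ denote equality up to $O(\beta_t+\beta_{t+1}+\beta_{t+2})$, a square-summable error. Evaluating~\eqref{eq:aff} at $c=0$, and taking first and second differences in $c_x$, we get
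\begin{gather}
a_{t+1}\simeq a_t,\qquad b^x_{t+1}\simeq\cos k_x\,b_t^x-i\sin k_x\,a_t,\label{eq:d1}\\
(1-\cos k_x)a_t+i\sin k_x\,b^x_t\simeq0,\qquad(1-\cos k_x)b_t^y\simeq0.\label{eq:d2}
\end{gather}
The first relation in~\eqref{eq:d2} also holds at time $t+1$ within the same error. Substituting~\eqref{eq:d1} into it, and using it again at time $t$, gives $2(1-\cos k_x)a_t\simeq0$. Hence $\sin k_x\,b_t^x\simeq0$. All these relations also hold with $x$ and $y$ exchanged.

Next multiply~\eqref{eq:aff} by $c_xc_y$ and sum over $c$. The term containing $a_t$ is negligible, because $|\sin k_x\sin k_y|\le2-\cos k_x-\cos k_y$. Therefore
\[
\cos k_x\sin k_y\,b_t^x+\sin k_x\cos k_y\,b_t^y\simeq0 .
\]
We claim that $\sin k_y\,b_t^x\simeq0$. This is clear if $|\sin k_y|\le|\sin k_x|$. Otherwise the second term above is negligible, so both $\cos k_x\sin k_y\,b_t^x$ and $\sin k_x\sin k_y\,b_t^x$ are. Altogether,
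\[
(|\sin k_x|+|\sin k_y|+1-\cos k_y)\,b_t^x\simeq0 .
\]
The bracket is at least $2/N$, except at $k=(0,0)$ and $k=(\pi,0)$, where $b_t^x=0$ by the definition of $\cH$. The same argument applies to $b^y_t$, so $\sum_t|b_t|^2\le CN^2$.

It remains to bound $a_t$, which vanishes for $k=0$. By symmetry, assume $k_x\ne0$. If $\cos k_x\le0$, then $a_t\simeq0$. Otherwise $|\sin k_x|\ge\max\{2/N,\,1-\cos k_x\}$, and~\eqref{eq:d1} becomes $i\sin k_x\,a_t\simeq b_t^x-b_{t+1}^x$. Multiply by $\bar a_t$ and sum by parts, using $a_{t+1}\simeq a_t$. For every $n$,
\[
\frac2N\sum_{t<n}|a_t|^2\le CN+C\Big(\sum_{t<n}|a_t|^2\Big)^{1/2}.
\]
Thus $\sum_t|\hat g(t)|^2\le CN^2$ in all cases. By monotonicity $|\hat g(m_0N^2)|^2\le C/m_0$, and we take $m_0$ large.
\end{proof}

\begin{lemma}\label{lem:ball}
Let $\kappa=\min\{1/8,\ \sqrt{6\nu/m_0}/16\}$.
\begin{enumerate}
\item[(a)] If $r\le1/8$ and $t\le3\nu/(8r^2)$, then $\Phi^t$ is holomorphic on the ball $\|z\|\le r$, and $\|\Phi^t(z)\|\le2\|z\|$ there.
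\item[(b)] For every $t\ge0$, the map $\Phi^t$ is holomorphic on the ball $\|z\|\le\kappa/N$ of $\cH$, and $\|\Phi^t(z)\|\le4\cdot2^{-t/T_0}\|z\|$ there.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $h(t)=\Phi^t(z)$. If $\tn{h}_{[0,t-1]}\le2\|z\|$, then Lemma~\ref{lem:energy} and~\eqref{eq:nl} give $\tn{h}_{[0,t]}\le\|z\|+4\|z\|^2\sqrt{t/(6\nu)}\le2\|z\|$. Part (a) follows by induction, since $|\rho-1|\le1/4$ throughout.

For (b), part (a) applies with $r=\kappa/N$ up to time $T_0$. At that time the linear part of the solution is at most $\|z\|/4$ by Lemma~\ref{lem:gap}. The remainder is at most $4\|z\|^2\sqrt{T_0/(6\nu)}\le\|z\|/4$. The norm is therefore halved every $T_0$ steps, and at most doubled in between.
\end{proof}

\subsection{Initial condition}\label{sub:init}

Introduce the scaled variables
\[
\eps=2\pi/N,\qquad(X,Y)=\eps(x,y),\qquad s=\nu\eps^2t,\qquad u=\nu\eps\,v .
\]
We use the spectrum of~\cite{CBS}, where $n_0=4$:
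\[
\Gamma(n)^2\propto(|n|/n_0)^4e^{-2(|n|/n_0)^2},\qquad\sum_{n\in\mathbb Z^2}\Gamma(n)^2=1 .
\]
The viscous time $T_\nu=1/(\nu\eps^2n_0^2)$ corresponds to $s=1/n_0^2$.

For $R\ge2$, let $\cU(R)$ be the set of real divergence-free fields on the torus of side $2\pi$ with
\begin{equation}\label{eq:class}
|\hat v(n)|\le\frac R{2\pi}\,\Gamma(n)\qquad\text{for all }n .
\end{equation}
The lattice is initialized at equilibrium, with $\rho=1$ and $u=\nu\eps v$, keeping the modes $|n_x|,|n_y|<N/2$. Then $h(0)\in\cH$, and
\[
Re(0)=\frac{|u|_\rms N}{\nu}\le R,\qquad\text{that is,}\qquad|u|_\rms\le U:=\frac{\nu R}N .
\]
The random-phase fields of~\cite{CBS} satisfy~\eqref{eq:class} with equality. For them $R=Re(0)$, up to the Gaussian tail beyond the grid.

Let $v(s)$ solve the Navier--Stokes equations $\partial_sv+v\cdot\nabla v+\nabla p=\Delta v$, $\nabla\cdot v=0$. Let $\zeta$ be its vorticity, and let $\|\cdot\|_2$ be the root mean square on the torus. We use the following classical facts~\cite{Temam,MB}. Smooth data with zero mean have a unique global smooth solution. On bounded time intervals its Sobolev norms are bounded in terms of those of the data. The quantity $\max|\zeta|$ is nonincreasing, and
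\begin{equation}\label{eq:EZ}
\frac d{ds}\|v\|_2^2=-2\|\zeta\|_2^2,\qquad\frac d{ds}\|\zeta\|_2^2=-2\|\nabla\zeta\|_2^2 .
\end{equation}
In particular, $\|v\|_2$ and $\|\zeta\|_2$ decay at least like $e^{-s}$. The next lemma uses a frequency splitting of Brezis--Gallou\"et type~\cite{BG}.

\begin{lemma}\label{lem:NS}
For $v(0)\in\cU(R)$,
\[
\sum_n|\hat v(n,s)|\le CR\sqrt{\log R}\;e^{-s},\qquad
\int_0^\infty\max|\nabla v|\,ds\le CR\sqrt{\log R}.
\]
\end{lemma}

\begin{proof}
We have $|\hat v|=|\hat\zeta|/|n|$ and $\sum_{0<|n|\le R}|n|^{-2}\le C\log R$. By Cauchy--Schwarz, the modes $|n|\le R$ satisfy the first bound. For the other modes we use Duhamel's formula for $\partial_s\zeta+\nabla\cdot(v\zeta)=\Delta\zeta$. Since $\|v\zeta\|_2\le CR^2e^{-s}$ and $\sum_{|n|>R}e^{-2|n|^2\sigma}\le Ce^{-R^2\sigma}/\sigma$, it gives
\[
\sum_{|n|>R}|\hat v(n,s)|\le CRe^{-s}+CR^2\int_0^s\sigma^{-1/2}e^{-R^2\sigma/2}e^{-(s-\sigma)}d\sigma\le CRe^{-s}.
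\]

For the second bound, note that $\max|\nabla v|\le\sum_n|\hat\zeta|$. Applying~\eqref{eq:EZ} on unit time intervals gives $\int_0^\infty\|\nabla\zeta\|_2\,ds\le CR$. The modes $|n|\le R$ thus contribute at most $CR\sqrt{\log R}$. By Duhamel's formula and $\max|v|\le C\|\nabla\zeta\|_2$, the others contribute at most
\[
\sum_{|n|>R}\frac1{|n|^2}\Big(|\hat\zeta(n,0)|+\int_0^\infty|\widehat{v\cdot\nabla\zeta}(n)|\,ds\Big)
\le CR+\frac CR\int_0^\infty\|\nabla\zeta\|_2^2\,ds\le CR .\qedhere
\]
\end{proof}

Let $(\iota v)_i=3\nu\eps\,w_i\,c_i\cdot v$, sampled on the grid, be the linearized equilibrium of $v$. The following hydrodynamic limit is of a standard type~\cite{JY}. We prove it in the norm that we need.

\begin{lemma}\label{lem:limit}
Fix $s_1$ and a family of real, zero-mean, divergence-free data that is bounded in every Sobolev space. If $\|h(0)-\iota v(0)\|=O(\eps^2)$, then $\|h(t)-\iota v(\nu\eps^2t)\|=O(\eps^2)$ as $\eps\to0$. The bound is uniform over the family and over $\nu\eps^2t\le s_1$.
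\end{lemma}

\begin{proof}
In this proof the constants may depend on the family and on $s_1$. Let $D=c_i\cdot\nabla$ and $h^a=\eps h_1+\eps^2h_2$, where
\[
h_1=3\nu w_i\,c_i\cdot v,\qquad h_2=\nu^2\big(3w_ip+q_i(v)\big)-\omega^{-1}Dh_1 .
\]
The field $h_2$ is even in $c_i$, and $PDh_1=0$. Hence $-\omega P^\perp h^a+\omega\cN(h^a)=\eps^2Dh_1+O(\eps^4)$. Taylor expansion along the characteristics then gives
\[
h^a(t+1)=S[Ah^a+\omega\cN(h^a)+\eps^3W]+O(\eps^4),\qquad W=\nu\partial_sh_1+\tfrac12D^2h_1+Dh_2 .
\]
The field $W$ is odd in $c_i$, and its momentum is $\nu^2(\partial_sv+v\cdot\nabla v+\nabla p-\Delta v)=0$. Thus $PW=0$. The remainders are uniformly smooth functions on the torus, and sampling does not increase our norms, so these estimates hold in $\tn{\cdot}$.

Let $g=h-h^a$. As long as $\tn{g}\le\eps$, the Lipschitz constant in~\eqref{eq:nl} is $O(\eps)$. On an interval $I$ of $\lfloor\sigma/\eps^2\rfloor$ steps starting at $t_I$, with $\sigma$ small and fixed, Lemma~\ref{lem:energy} gives
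\[
\tn{g}_I\le\|g(t_I)\|+\tfrac12\tn{g}_I+O(\eps^2).
\]
The number of such intervals is bounded independently of $\eps$, so $\tn{g}=O(\eps^2)$. The bound at each step uses the assumption $\tn g\le\eps$ only at earlier steps. For small $\eps$, that assumption therefore follows by induction.
\end{proof}

\subsection{Convergence results}\label{sub:conv}

We shall use Cauchy's estimate in the following form. If $F$ is holomorphic near the origin and near the disc $\{\lambda z:|\lambda|\le2\}$, and is bounded by $\beta$ on that disc, then
\begin{equation}\label{eq:cauchy}
\|F(z)-\cT_KF(z)\|\le2^{-K}\beta .
\end{equation}
If in addition $F(0)=0$, then $\|\cT_KF(z)\|\le\beta$.

\subsubsection{Decreasing order on a given grid}

Choose times $0=t_0<t_1<\dots<t_M=\infty$, an integer ratio $b\ge2$ and a final order $K_M\ge1$. Between $t_{m-1}$ and $t_m$, run~\eqref{eq:carl} at order
\[
K_m=b^{M-m}K_M .
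\]
At time $t_m$, discard the levels above $K_{m+1}$. We call this the \emph{tapered} scheme. It is a linear scheme of order $K_1$, of the type introduced in~\cite{BW,Henrici}.

\begin{theorem}\label{th:grid}
Let $h(t)\in\cH$ solve~\eqref{eq:LB}.
\begin{enumerate}
\item[(i)] Let $a\ge1$ satisfy $2a/N\le\min\{1/8,\sqrt{3\nu/8}\}$, and suppose that
\begin{equation}\label{eq:env}
\|h(t)\|\le\cE(t):=\frac aN\,2^{-t/T_0}\qquad\text{for all }t\ge0 .
\end{equation}
There are times $t_m$, depending only on $a,N,\omega$, with $M\le Ca^2$, such that for $b=7$ and every $K_M\ge1$,
\begin{equation}\label{eq:main}
\|y_1(t)-h(t)\|\le24\cdot2^{-K_M}\,\cE(t)\qquad\text{for all }t\ge0 .
\end{equation}
\item[(ii)] Suppose only that $h(t)\to0$ and that $|\rho-1|<1/2$ at all sites and times. Then there are times $t_m$, a ratio $b$ and a constant $C'$, depending on the run, such that $\|y_1(t)-h(t)\|\le C'2^{-K_M}2^{-t/T_0}$ for all $t\ge0$ and $K_M\ge1$.
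\end{enumerate}
\end{theorem}

\begin{proof}
\emph{A general estimate.} Write $\Phi_m=\Phi^{t_m-t_{m-1}}$ for $m<M$. Suppose we have radii with $r_m\le2r_{m+1}$, and a number $D\ge1$ with $2^b\ge64D$, such that:
\begin{itemize}
\item $\Phi_m$ is holomorphic and bounded by $2r_m$ on the ball $\|z\|\le r_m$ of $\cH$;
\item $\Phi_m$ is holomorphic and bounded by $Dr_m$ on the disc $\{\lambda h(t_{m-1}):|\lambda|\le2\}$.
\end{itemize}
Fix $t$ with $t_{j-1}<t\le t_j$. Suppose that $\Phi^{t-t_{j-1}}$ is holomorphic and bounded by $\beta$ on the $j$th ball and on the $j$th disc. We claim that
\begin{equation}\label{eq:claim}
\|y_1(t)-h(t)\|\le3\beta\,2^{-K_j}.
\end{equation}

Define polynomials, backwards in time, by
\[
\Pi_j=\cT_{K_j}\Phi^{t-t_{j-1}},\qquad\Pi_m=\cT_{K_m}(\Pi_{m+1}\circ\Phi_m).
\]
By~\eqref{eq:dual}, $y_1(t)=\Pi_1(h(0))$. Let $B_m$ be the maximum of $\|\Pi_m\|$ on the ball of radius $r_m/2$. By the maximum principle, enlarging a complex ball by a factor $\lambda\ge1$ multiplies the maximum of a polynomial of degree $K$ by at most $\lambda^K$. Since $2r_m\le8(r_{m+1}/2)$, Cauchy's estimate gives $B_j\le\beta$ and $B_m\le8^{K_{m+1}}B_{m+1}$. The orders decrease geometrically, so
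\[
B_{m+1}\le8^{K_{m+2}+\dots+K_j}\beta\le8^{K_{m+1}}\beta .
\]
On the $m$th disc, $\Pi_{m+1}\circ\Phi_m$ is therefore bounded by $(4D)^{K_{m+1}}B_{m+1}\le(32D)^{K_{m+1}}\beta$. By~\eqref{eq:cauchy},
\[
\|\Pi_m(h(t_{m-1}))-\Pi_{m+1}(h(t_m))\|\le2^{-K_m}(32D)^{K_{m+1}}\beta\le2^{-K_{m+1}}\beta .
\]
These errors sum to at most $2\beta\,2^{-K_j}$. Finally $\|\Pi_j(h(t_{j-1}))-h(t)\|\le\beta\,2^{-K_j}$, which proves~\eqref{eq:claim}.

\emph{Part (i).} Put $r_m=2\cE(t_{m-1})$. If $r_m\le\kappa/N$, stop and set $M=m$. Otherwise put
\[
t_m-t_{m-1}=\min\{T_0,\ \lfloor3\nu/(8r_m^2)\rfloor\}\ge1 .
\]
Then $r_m\le2r_{m+1}$, and each disc lies in its ball. Lemma~\ref{lem:ball}(a) gives the hypotheses with $D=2$, so $b=7$ is allowed. For $j<M$ we can take $\beta=2r_j\le8\cE(t)$. For $j=M$, Lemma~\ref{lem:ball}(b) gives $\beta=8\cE(t)$. This proves~\eqref{eq:main}.

A finite window that starts in $[lT_0,(l+1)T_0)$ has $\kappa/N<r_m\le2^{1-l}a/N$. Hence $2^l<2a/\kappa$, and the window has length at least $\min\{T_0,\,c\,4^lN^2/a^2\}$. There are at most $2+Ca^24^{-l}$ such windows. Summing over $l$ gives $M\le Ca^2$.

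\emph{Part (ii).} Take all $r_m=\kappa/N$. Use windows of one step until $\|h\|\le\kappa/(2N)$, and then one infinite window. The bounds on the balls follow from Lemma~\ref{lem:ball}. The density does not vanish on the finitely many discs, so a finite $D$ exists. Now apply~\eqref{eq:claim}.
\end{proof}

\subsubsection{Decreasing order at arbitrary Reynolds number}

On fine grids, the decay assumed in~\eqref{eq:env} can be proved.

\begin{theorem}\label{th:Re}
For every $R\ge2$ there is $N_0=N_0(R,\omega,n_0)$ such that~\eqref{eq:env} and~\eqref{eq:main} hold with $a=CR\sqrt{\log R}$, for all $N\ge N_0$ and all data in $\cU(R)$. In particular, for every $\delta\in(0,1)$, a tapered scheme of order
\[
K_1\le\exp(CR^2\log R)\,\log(2/\delta)
\]
satisfies $\max_x|y_1(x,t)-h(x,t)|\le\delta\,U\,2^{-t/T_0}$ for all $t\ge0$ and all these data.
\end{theorem}

\begin{proof}
By Lemma~\ref{lem:NS}, $\|\iota v(s)\|\le(a_0/N)e^{-s}$ with $a_0=CR\sqrt{\log R}\ge1$. Let $t_*$ be the first step at which $2a_0e^{-s}\le\kappa$. For large $N$, Lemma~\ref{lem:limit} gives $\|h(t)\|\le(2a_0/N)e^{-s}$ up to $t_*$. From then on Lemma~\ref{lem:ball}(b) applies. Since $m_0\ge1/\nu$, we have $e^{-s}\le2^{-t/T_0}$, and~\eqref{eq:env} follows with $a=8a_0$. Apply Theorem~\ref{th:grid}(i), with $K_M$ the least positive integer such that $24a\,2^{-K_M}\le\delta\nu R$.
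\end{proof}

\subsubsection{A closure of nearly optimal order}

In the tapered scheme each window costs a constant factor in the order. We avoid this loss by rebuilding the upper levels from the lower ones after each window. The rule is linear, and its stability comes from the decay of the enstrophy.

Choose $Z=CR$ so that $\|\zeta\|_2\le Z$ on $\cU(R)$, and an integer cutoff $\Lambda$ with $2\le\Lambda<N/2$. The real divergence-free fields with modes $0<|n|\le\Lambda$ form a space of dimension $d\le9\Lambda^2$. We identify it with $\mathbb R^d$ in such a way that $|\xi|=\|\operatorname{curl}\xi\|_2/Z$. Let $\Xi h$ be the projection of $J/(\nu\eps)$ onto this space, extended linearly to complex $h$.

Write $\theta=(\eta,\eta_*)\in\mathbb R^d\times\mathbb R$ for a point of the unit sphere, and $d\theta$ for the uniform probability measure on it. With $K_0=18\Lambda^4$, define
\begin{equation}\label{eq:kernel}
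G(\xi,\theta)=\frac1{2G_0}\sum_\pm\Big(1+\xi\cdot\eta\pm\eta_*\sqrt{1-\xi\cdot\xi}\Big)^{K_0},\qquad G_0=\int(1+\eta_*)^{K_0}d\theta\ge1 .
\end{equation}
This is the spherical de la Vall\'ee Poussin kernel~\cite{BL}, symmetrized in the last coordinate. Kernels of this kind also give the measure-and-prepare maps used for approximate quantum cloning~\cite{Chiribella}.

The odd powers of the square root cancel, so $G$ is a polynomial of degree at most $K_0$ in $\xi$. For real $\xi$ with $|\xi|\le1$ it is a probability density in $\theta$, and
\begin{equation}\label{eq:var}
\int|\eta-\xi|^2G(\xi,\theta)\,d\theta\le\frac{2d}{K_0+d}\le\Lambda^{-2}.
\end{equation}
To see this, let $\xi_\pm=(\xi,\pm\sqrt{1-|\xi|^2})$. Under the density $(1+\xi_\pm\cdot\theta)^{K_0}/G_0$, the variable $|\theta-\xi_\pm|^2/4$ has the Beta distribution with parameters $d/2$ and $K_0+d/2$. Its mean is $d/(2K_0+2d)$.

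The closure is the linear map
\begin{equation}\label{eq:closure}
y_k\ \longleftarrow\ \int(\iota\eta)^{\otimes k}\,\big\langle G(\Xi\,\cdot\,,\theta),\,y\big\rangle\,d\theta,\qquad0\le k\le K .
\end{equation}
It reads only the levels up to $K_0$. Its coefficients are integrals of explicit polynomials over a sphere, and involve no solution of the flow equations. The \emph{closed} scheme applies~\eqref{eq:closure} at the times $0,\tau,\dots,(L-1)\tau$, and runs~\eqref{eq:carl} at order $K$ for $\tau$ steps after each application. From time $L\tau$ on, when the flow has decayed below the tolerance, it keeps only the first level.

\begin{theorem}\label{th:closure}
Let $R\ge2$ and $\delta\in(0,1)$. For all $N\ge N_0(R,\delta,\omega,n_0)$ there is a closed scheme of order
\[
K\le\delta^{-9}\exp\big(CR\sqrt{\log R}\big)
\]
such that $|y_1(t)-h(t)|_\rms\le\delta\,U$ for all $t\ge0$ and all data in $\cU(R)$.
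\end{theorem}

\begin{proof}
\emph{Parameters.} Take $\Lambda=\lceil\delta^{-2}\exp(C_1R\sqrt{\log R})\rceil$, with $C_1$ chosen below. For $|\eta|\le1$, the Cauchy--Schwarz inequality gives $2\|\iota\eta\|\le r:=C\eps Z\sqrt{\log\Lambda}$. Put $\tau=\lfloor3\nu/(8r^2)\rfloor$. For large $N$, we have $r\le1/8$, and the scaled length $\sigma=\nu\eps^2\tau$ of a window is comparable to $1/(Z^2\log\Lambda)$. Let $L$ be the least positive integer with $\cE(L\tau)\le\delta U/4$, where $\cE$ is the envelope of Theorem~\ref{th:Re}. Then
\begin{equation}\label{eq:L}
L\le CR^2\log\Lambda\,\log(2R/\delta).
\end{equation}
By Lemma~\ref{lem:ball}(a), $\|\Phi^t(\lambda\iota\eta)\|\le2r$ for $|\lambda|\le2$ and $t\le\tau$. Hence $|\Xi\Phi^\tau(\lambda\iota\eta)|\le D:=C\Lambda^2$. We set $K=K_0\lceil\log_2(4+4D)\rceil$, which satisfies the stated bound.

\emph{Reduction to a Markov chain.} After the closure at time $l\tau$, the state has the form $y_k=\int(\iota\eta)^{\otimes k}p_l(\theta)\,d\theta$. Here $p_0=G(\Xi h(0),\cdot)$ is a probability density. By~\eqref{eq:dual}, $p_{l+1}$ is obtained from $p_l$ through the kernel
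\[
\tilde Q(\theta,\theta')=\cT_K\big[G(\Xi\Phi^\tau(\cdot),\theta')\big](\iota\eta).
\]
For complex $\xi$ with $|\xi|\le D$ we have $|G|\le(2+2D)^{K_0}$. By~\eqref{eq:cauchy}, $\tilde Q$ therefore differs by at most $2^{-K_0}$ from
\[
Q(\theta,\theta')=G(\Xi\Phi^\tau(\iota\eta),\theta').
\]
Let $V_s$ be the Navier--Stokes flow. Lemma~\ref{lem:limit}, applied to the family $|\eta|\le1$, shows that $\Xi\Phi^\tau(\iota\eta)$ equals the part $|n|\le\Lambda$ of $V_\sigma\eta$, up to $O(\eps)$. By~\eqref{eq:EZ}, its norm is at most $e^{-\sigma}+O(\eps)$, which is below one for large $N$. Thus $Q$ is a Markov kernel.

Let $\theta_l=(\eta_l,\eta_{*l})$ be the chain with kernel $Q$ and initial density $p_0$. For $l<L$, its density differs from $p_l$ in $L^1$ by at most $(1+2^{-K_0})^L-1\le2L\,2^{-K_0}$. Using~\eqref{eq:dual} and~\eqref{eq:cauchy} once more, we obtain
\begin{equation}\label{eq:chain}
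\big\|y_1(l\tau+t)-\mathbb E\,\Phi^t(\iota\eta_l)\big\|\le CrL\,2^{-K_0},\qquad0\le t\le\tau .
\end{equation}
At $t=\tau$ this refers to the value before the next closure.

\emph{Accuracy of the chain.} By~\eqref{eq:var}, sampling from $G$ moves the velocity by at most $Z/\Lambda$ on average, in the norm $\|\cdot\|_2$. By the enstrophy bound, removing the modes $|n|>\Lambda$ moves it by at most $Z/\Lambda$. For large $N$, therefore,
\[
\mathbb E\|\eta_0-v(0)\|_2\le3Z/\Lambda,\qquad\mathbb E\|\eta_{l+1}-V_\sigma\eta_l\|_2\le3Z/\Lambda .
\]
For any other Navier--Stokes solution $v'$, the energy estimate gives $\frac d{ds}\|v'-v\|_2^2\le2\max|\nabla v|\,\|v'-v\|_2^2$. Only the gradient of the reference solution $v$ enters. By Lemma~\ref{lem:NS}, for $l<L$ and $0\le s\le\sigma$,
\[
\mathbb E\|V_s\eta_l-v(l\sigma+s)\|_2\le\frac{3LZ}\Lambda\exp\big(CR\sqrt{\log R}\big).
\]
We return to the lattice by applying Lemma~\ref{lem:limit} to $h$ and to $\Phi^t(\iota\eta_l)$. For uniformly smooth fields, the root mean square on the grid converges uniformly to that on the torus. Together with~\eqref{eq:chain}, this gives, for $t\le L\tau$,
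\[
\frac{|y_1(t)-h(t)|_\rms}{U}\le\frac{CL}\Lambda\,e^{CR\sqrt{\log R}}+CL\sqrt{\log\Lambda}\;2^{-K_0}+o(1)\qquad(N\to\infty).
\]
By~\eqref{eq:L}, the right side is at most $\delta/4$ if we take first $C_1$ and then $N$ large.

For $t\ge L\tau$ we have $|h(t)|_\rms\le\delta U/4$. Also $|y_1(t)|_\rms\le|y_1(L\tau)|_\rms\le\delta U/2$, because $SA$ is a contraction. The error thus stays below $\delta U$.
\end{proof}

\subsubsection{A lower bound for all linear closures}

We now show that the exponential dependence on the Reynolds number cannot be removed.

\begin{theorem}\label{th:lower}
There are $\delta_0,c,R_0>0$, depending only on $n_0$, with the following property. Let $R\ge R_0$ and $N\ge N_0(R,\omega,n_0)$. Suppose that a linear scheme of order $K$ reproduces $J$ with root-mean-square error at most $\delta_0U$, for all data in $\cU(R)$ and all $t\le T_\nu$. Then $K\ge e^{cR}$.
\end{theorem}

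The mechanism is the instability of Kolmogorov flow~\cite{MS}. Instabilities are also the source of the quantum lower bounds in~\cite{Lewis,Ameri}. Here the base flow decays, and we must follow the perturbation up to a fixed fraction of its amplitude.

\begin{proof}
Let $\alpha=\frac12\min\{\Gamma(0,3),\Gamma(2,0)\}$ and $\Omega_0=\alpha R$. The data
\[
\zeta(0)=\Omega_0\cos3Y+\mu\cos2X,\qquad|\mu|\le\Omega_0,
\]
belong to $\cU(R)$. By symmetry, $\zeta$ remains an even function with wave vectors in $2\mathbb Z\times3\mathbb Z$. Write $\zeta=\Omega(s)\cos3Y+\tilde\zeta$, where
\[
\tilde\zeta=z\cos2X+z_1\sin2X\sin3Y+z_2\cos2X\cos6Y+\cdots
\]
is orthogonal to $\cos3Y$. All its modes other than $\cos2X$ have $|n|^2\ge13$. For $\mu=0$ we have $z\equiv0$.

\emph{An invariant cone.} Let $\mu>0$ and $H=9\|v\|_2^2-\|\zeta\|_2^2=\sum_n(9/|n|^2-1)|\hat\zeta(n)|^2$. By~\eqref{eq:EZ},
\[
\dot H+18H=2\sum_n\frac{(9-|n|^2)^2}{|n|^2}|\hat\zeta(n)|^2\ge0 .
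\]
Since $H(0)>0$, we have $H>0$ at all times. The only positive term of $H$ is $\frac58z^2$. Its negative terms include $-\frac1{13}z_1^2$ and $-\frac{31}{160}z_2^2$, and $1-9/|n|^2\ge4/13$ for $|n|^2\ge13$. Therefore
\begin{equation}\label{eq:cone}
z>0,\qquad|z_1|\le3z,\qquad|z_2|\le\tfrac95z,\qquad\|\tilde\zeta\|_2^2\le3z^2 .
\end{equation}

\emph{Growth.} The interaction of $\tilde\zeta$ with the base flow contributes
\[
3\Omega\sin3Y\;\partial_X\big(\tilde\zeta/9+\Delta^{-1}\tilde\zeta\big)
\]
to $\partial_s\zeta$. After an integration by parts, the self-interaction of $\tilde\zeta$ contributes $O(\|\tilde\zeta\|_2^2)=O(z^2)$ to each fixed mode. Projecting on three modes gives, with absolute constants,
\begin{align*}
\dot z&=\tfrac4{39}\Omega z_1-4z+O(z^2),\\
\dot z_1&=\Omega\big(\tfrac56z+\tfrac{31}{120}z_2\big)-13z_1+O(z^2),\\
\dot\Omega&=-9\Omega+O(z^2).
\end{align*}
By~\eqref{eq:cone}, $\frac56z+\frac{31}{120}z_2\ge z/3$.

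Let $s_1=\min\{1/36,1/n_0^2\}$, let $\gamma$ be a small absolute constant, and take
\[
\mu=\mu_*:=8\gamma\Omega_0\,e^{-\Omega_0s_1/20}.
\]
For large $R$ we have $\mu_*<\gamma\Omega_0$. Let $s_*$ be the first time at which $z=\gamma\Omega_0$, or $\Omega=\Omega_0/2$, or $s=s_1$. Before $s_*$, the viscous and quadratic terms in each of the first two equations are at most $C(1+\gamma\Omega_0)z\le\Omega z/10$ in modulus, for small $\gamma$ and large $R$. Hence $\dot z_1>0$ and $z_1\ge0$. Adding the two equations gives
\[
\frac d{ds}(z+z_1)\ge\frac{\Omega}{10}(z+z_1)\ge\frac{\Omega_0}{20}(z+z_1).
\]
Since $z\le z+z_1\le4z$, it follows that $\int_0^{s_*}z^2ds\le160\gamma^2\Omega_0$. Thus $\Omega(s_*)\ge(e^{-1/4}-C\gamma^2)\Omega_0>\Omega_0/2$. If $s_*=s_1$, then $z(s_*)\ge\frac14\mu_*e^{\Omega_0s_1/20}=2\gamma\Omega_0$, which is impossible. We conclude that $z(s_*)=\gamma\Omega_0$.

\emph{The degree.} Keep this $s_*$ fixed and let $\mu$ vary. Apply the scheme for $t=\lfloor s_*/(\nu\eps^2)\rfloor\le T_\nu$ steps. Let $F(\mu)$ be the real part of the grid average of $4J_y\sin(2X)/(\nu\eps)$, computed from its output. The initial equilibrium is quadratic in $\mu$, so $F$ is a polynomial of degree at most $2K$.

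By Lemma~\ref{lem:limit}, the same average computed from the LBM solution tends to $z(s_*)$ as $N\to\infty$, uniformly in $\mu$. The error of the scheme changes it by at most $\delta_0R/2$. Choose $\delta_0=\alpha\gamma/4$ and $N$ large. Then $F(\mu)$ is within $\gamma\Omega_0/4$ of $z(s_*)$ for all $|\mu|\le\Omega_0$. Since $|z|\le\sqrt2\,\|\zeta(0)\|_2\le\sqrt2\,\Omega_0$, we obtain
\[
\max_{|\mu|\le\Omega_0}|F(\mu)|\le2\Omega_0,\qquad F(\mu_*)-F(0)\ge\gamma\Omega_0/2 .
\]
Bernstein's inequality states that a real polynomial $p$ of degree $m$ satisfies $|p'(x)|\le m(1-x^2)^{-1/2}\max_{[-1,1]}|p|$ for $|x|<1$. It gives $|F'|\le5K$ on $|\mu|\le\Omega_0/2$. Hence $5K\mu_*\ge\gamma\Omega_0/2$, that is,
\[
K\ge\tfrac1{80}\exp(\alpha s_1R/20).\qedhere
\]
\end{proof}

\section{Summary}

We have analyzed linear Carleman approximations of the D2Q9 model for freely decaying vortices. Let $K_{\min}(R,\delta)$ be the least order at which linear schemes reproduce the momentum within $\delta U$, for all times, all data in $\cU(R)$ and all sufficiently fine grids. For a fixed small $\delta$ and large $R$, Theorems~\ref{th:closure} and~\ref{th:lower} give
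\[
c\,R\ \le\ \log K_{\min}(R,\delta)\ \le\ C\,R\sqrt{\log R}+9\log(1/\delta).
\]
There is thus no Reynolds number beyond which all-time convergence is impossible. The amplitude errors and the energy excess seen in~\cite{CBS} can be made arbitrarily small by a linear scheme. If one prefers to leave the Carleman matrices unchanged, Theorem~\ref{th:Re} gives an order that is logarithmic in the accuracy, with a larger exponent in $R$.

The lower bound shows that no linear closure of fixed order, and in particular none of second order, works at all Reynolds numbers. It is a worst-case statement over $\cU(R)$, and typical random-phase fields may be easier. It does not apply to methods that adapt to the individual flow, such as the residual lift of~\cite{Karlin}.

Our constants are far from practical, and we claim no quantum speedup. We have not estimated $N_0$, so Theorems~\ref{th:Re}--\ref{th:lower} do not certify a particular $128\times128$ run. On such a grid, Theorem~\ref{th:grid}(ii) gives convergence provided that the LBM solution relaxes to rest with density variations below one half. It remains open to remove the factor $\sqrt{\log R}$, to obtain a polynomial bound on $N_0$, and to test the two schemes at low order.

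\end{document}
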